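\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\oc}{{\mathcal O}}
\newcommand{\ms}{{\mathcal M}}

\begin{document}

\title{On linear systems with a multiple point on elliptic scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the dimension of linear systems with one general base point, of
arbitrary multiplicity, on a ruled surface over an elliptic curve.
A particular case is a conjecture of Zahariuc on the Atiyah surface.
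\end{abstract}
\maketitle

\section{Introduction}

Let $\ms$ be a line bundle on a smooth complex projective surface $X$, let $p$
be a general point of $X$, and let $m\geq 0$. The curves of $|\ms|$ with
multiplicity at least $m$ at $p$ correspond to the complete linear system of
$L=\ms-mE$ on the blow up of $X$ at $p$, where $E$ is the exceptional curve.
When $h^2(L)=0$, the {\em virtual dimension} of this system is $v=\chi(L)-1$,
its {\em expected dimension} is $\max\{v,-1\}$, and
\[
\dim |L|-v=h^1(L).
\]
The system is {\em special} if its dimension is larger than the expected one,
that is, if $h^0(L)$ and $h^1(L)$ are both positive.

On a Hirzebruch surface one multiple point imposes monomial conditions, and
the dimension is found by counting. Over an elliptic curve this is no longer
so. Zahariuc \cite{za} considered the Atiyah surface, the ruled surface defined
by the non-split self-extension of the trivial bundle. He conjectured that in
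characteristic $0$ the systems $|F+bH-mE|$ are never special, where $F$ is a
fiber and $H$ is the minimal section. He showed that this implies the same
statement for any number of points, and that it fails in positive
characteristic.

For the other systems on elliptic scrolls, the results known to us are
asymptotic. Fuentes Garc\'{\i}a \cite{fg} computed the Seshadri constants by
means of an infinite sequence of negative curves on the blow up. On the Atiyah
surface such curves go back to the tangential covers of Treibich and Verdier
\cite{tv}. The degeneration used in the recent proof of Nagata's conjecture
\cite{oai,te} also applies to elliptic scrolls, and Rollenske \cite{ro} uses it
to bound the contact of curves with general curvilinear schemes of length at
least $2$. These results do not give the dimension of the systems above.

In this paper we determine the dimension of $|aF+bH-mE|$ for all $a,b,m$, and
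we classify the special systems. On the Atiyah surface the answer is the
following. For $a\geq1$, write $m=2ga+u$ with $0\leq u<2a$, and put
\[
w=2a-1-u,\qquad \delta=(2g+1)m-2g(g+1)a+g-1-b.
\]
Then the system is special if and only if $0<\delta<\min\{u,w\}$, and in this
case $h^0=(u-\delta)(w-\delta)/2$. Zahariuc's conjecture is the case $a=1$.

On rational surfaces, speciality at general points is conjectured to come from
rational curves which the system meets negatively \cite{hi,cm}. Here it comes
from curves of self-intersection $-1$ and of every arithmetic genus, and even
an ample system can be special. We treat one multiple point only, and make no
claim on systems with several of them.

Section 2 describes the surfaces and collects some elementary vanishing
statements. In section 3 we construct the negative curves. In section 4 we
reduce the remaining elliptic scrolls to those of section 2, or to a direct
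count. Section 5 shows how the negative curves produce special systems.
Section 6 contains the main tool: on these curves every line bundle has the
expected cohomology after a general twist coming from the base. The dimension
formula and the classification are proved in section 7.

\section{Preliminaries}

Let $B=\co/(\z+\tau\z)$. The geometrically ruled surfaces over $B$ with
invariant $e=0$ are the surfaces $\p(\oc_B\oplus N)$, with $N\in\pic^0(B)$, and
the Atiyah surface \cite[V, 2.12 and 2.15]{ha}. They are the quotients of
$\co\times\p^1$ by the groups generated by $(x,y)\mapsto(x+1,y)$ and by
\[
X_q:\ (x,y)\mapsto(x+\tau,qy),\qquad\quad X_+:\ (x,y)\mapsto(x+\tau,y+1)
\]
respectively, where $N$ is the flat bundle with multipliers $(1,q)$. Except in
section 4, $\pi\colon X\to B$ is either $X_+$, or $X_q$ with $N$ non-trivial.
We denote by $n$ the order of $N$, with $n=\infty$ if $N$ is not torsion or if
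$X=X_+$. Thus $2\leq n\leq\infty$.

The equation $y=\infty$ defines a section $Z_\infty$ of self-intersection $0$.
On $X_q$ there is also the section $Z_0=\{y=0\}$, and
$\oc_X(Z_0-Z_\infty)=\pi^*N^{\pm1}$. Put $D=Z_0+Z_\infty$ on $X_q$ and
$D=2Z_\infty$ on $X_+$. The automorphisms $(x,y)\mapsto(x+c,c'y)$,
respectively $(x,y)\mapsto(x+c,y+c')$, act transitively on $X\setminus D$. So
we may fix the point $p=(0,1)$ on $X_q$ and $p=(0,0)$ on $X_+$. The involution
\[
\iota(x,y)=(-x,1/y)\ \text{ on }X_q,\qquad \iota(x,y)=(-x,-y)\ \text{ on }X_+
\]
fixes $p$. It acts as $-1$ on the local coordinates $(x,\log y)$,
respectively $(x,y)$.

Let $S$ be the blow up of $X$ at $p$. Let $F$ and $H$ be the numerical classes
of a fiber and of $Z_\infty$; both are nef. We write $(a,b,m)$ for the class
$aF+bH-mE$. Then
\[
(a,b,m)\cdot(a',b',m')=ab'+a'b-mm',\qquad K_S\equiv(0,-2,-1),
\]
\[
\chi(a,b,m)=a(b+1)-\frac{m(m+1)}{2}.
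\]
Two line bundles in the same class differ by the pull-back of an element of
$\pic^0(B)$. For a class $L$, the symbol $h^i(L)$ will denote the value of
$h^i$ at a {\em general line bundle} in that class. The next lemma shows that
this is the number we are looking for.

\begin{lemma}\label{general}
Let $\ms$ be any line bundle on $X$ of class $aF+bH$, with $a\geq1$, and let
$m\geq 0$. For a general point $p'\in X$ we have
$h^0(\ms\otimes{\mathcal I}_{p'}^m)=h^0(a,b,m)$.
\end{lemma}

\begin{proof}
Write $\ms=\pi^*M\otimes\oc_X(bZ_\infty)$, with $\deg M=a$. One of the above
automorphisms sends $p$ to $p'$. It preserves $Z_\infty$ and replaces $M$ by
its translate under $\pi(p')$. Since $a\neq0$, a general translate of $M$ is a
general element of $\pic^a(B)$.
\end{proof}

\begin{lemma}\label{easy}
Let $L=(a,b,m)$, with $a,b,m\in\z$.
\begin{itemize}
\item[(i)] If $a\leq0$ then $h^0(L)=0$. If $a\geq0$ then $h^2(L)=0$.
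\item[(ii)] If $a=0$ and $m\in\{-1,0\}$, then $h^1(L)=0$.
\item[(iii)] If $a\geq1$ then $h^1(L)\leq h^1(L-H)$.
\item[(iv)] If $a\geq1$, $b\geq-1$ and $m=0$, then every line bundle of class
$L$ has $h^1=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It is enough to show that $\pi^*M\otimes\oc_X(bZ_\infty)$ has no sections
when $M$ is general of degree $a\leq 0$. This is clear for $b<0$. It follows
for all $b$ by induction, because the restriction to $Z_\infty$ is a general
line bundle of degree $a$. The second assertion follows by Serre duality.

(ii) Here $\chi(L)=0$, and we apply (i).

(iii) The restriction to $Z_\infty$ has degree $a>0$, so it has no $H^1$.

(iv) For $b=-1$ the bundle comes from $X$ and has degree $-1$ on the fibers of
$\pi$, so it has no cohomology. For larger $b$, restrict to $Z_\infty$ as in
(iii).
\end{proof}

If $n$ is finite, a trivialization of $N^n$ gives a morphism $X\to\p^1$. Its
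fibers are $nZ_0$, $nZ_\infty$, and connected \'etale covers of $B$ of degree
$n$. We denote by $R$ the strict transform of the fiber through $p$. It is a
smooth elliptic curve, with
\[
R\equiv(0,n,1),\qquad R^2=-1.
\]

\begin{lemma}\label{horizontal}
Let $\Gamma\subset S$ be an integral curve with $\Gamma\cdot H=0$. Then
$\Gamma$ is $E$ or a component of $D$, or else $n$ is finite and $\Gamma$ is
$R$ or has class $nH$.
\end{lemma}

\begin{proof}
For $n$ finite, $\Gamma$ is contained in a fiber of $S\to\p^1$. Let $n=\infty$.
If $\Gamma$ is neither $E$ nor a component of $D$, its image is a complete
curve in $X\setminus D$, of some degree $\beta\geq1$ over $B$. Now
$X\setminus D$ is a torsor over $B$, under $\co^*$ or under $\co$. Taking the
norm, or the trace, of this curve shows that $\beta$ times the class of the
torsor is zero. This is impossible, since the class is not torsion.
\end{proof}

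\section{$(-1)$-Curves}

For an odd integer $j=2g+1\geq1$ consider the class
\[
C_j=(1,\,2g(g+1),\,j).
\]
A direct computation gives
\begin{equation}\label{numbers}
C_j^2=-1,\quad p_a(C_j)=g,\quad C_j\cdot C_{j+2}=1,\quad C_j\cdot R=n-j,
\end{equation}
\begin{equation}\label{difference}
C_{j+2}-C_j=(0,\,2(j+1),\,2).
\end{equation}
These are the classes of the curves of \cite{fg,tv}. We include a proof of
their existence which covers all our surfaces at once.

\begin{propo}\label{exist}
For every odd $j$ with $1\leq j\leq n$, the class $C_j$ contains an integral
curve.
\end{propo}

\begin{proof}
Let $F_0$ be the fiber through $p$. Its strict transform has class $C_1$. Let
$j=2g+1\geq3$, and assume the statement for $j-2$.

{\em Step I. The class is effective.}
Regard $V_k=H^0(X,\oc_X(F_0+kD))$ as a space of rational functions, on which
$\iota$ acts. The space $V_0$ consists of the constants. By Lemma
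\ref{easy}(iv), for $k\geq1$ the quotient $V_k/V_{k-1}$ is the two-dimensional
space $H^0(\oc_D(F_0+kD))$.

The invariant part of this quotient has dimension $1$. On $X_q$ this holds
because $\iota$ exchanges $Z_0$ and $Z_\infty$. On $X_+$, let $f\in V_k$ have a
pole of order exactly $i$ along $Z_\infty$. The coefficient of $y^i$ in $f$ is
a function on $B$ with at most one simple pole, hence a constant. So $\iota$
acts as $(-1)^i$ on the leading term of $f$, and the two orders $i=2k-1,2k$
give opposite signs. We also see that an invariant $f$ has even order along
$Z_\infty$.

Put $c=g(g+1)$. The invariant part of $V_c$ has dimension $c+1$. If $f\neq0$
belongs to it, the divisor $\Delta=\operatorname{div}(f)+F_0+cD$ has the local
equation $xf$ at $p$. This function is odd, so its Taylor series has only terms
of odd degree. The vanishing of the terms of degrees $1,3,\dots,2g-1$ amounts
to $2+4+\dots+2g=c$ linear conditions. Therefore we may choose $f$ so that
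$\Delta$ has odd multiplicity $\mu\geq j$ at $p$. If $\tilde\Delta$ is its
strict transform, then $\tilde\Delta+(\mu-j)E$ is an effective divisor of class
$C_j$.

{\em Step II. This divisor is integral.}
Since $H$ is nef and $C_j\cdot H=1$, we can write
\[
\tilde\Delta+(\mu-j)E=\Gamma+W,
\]
where $\Gamma$ is integral, $\Gamma\cdot H=1$, and the components of $W$ are
among the curves of Lemma \ref{horizontal}.

Suppose that $\Gamma$ is the integral curve of class $C_{j-2}$. Then
$W\equiv(0,2(j-1),2)$ by (\ref{difference}). Since $W\cdot E=2$, the order $n$
is finite and $W$ contains $2R$. Intersecting with $F$ gives $2n\leq2(j-1)$,
against $j\leq n$.

Hence $\Gamma\cdot C_{j-2}\geq0$, and so $W\cdot C_{j-2}\leq1$ by
(\ref{numbers}). On the other hand
\[
E\cdot C_{j-2}=j-2\geq1,\quad H\cdot C_{j-2}=1,\quad
R\cdot C_{j-2}=n-j+2\geq2 .
\]
Thus $W$ is zero, or it is $E$, or it is a single reduced component of $D$. The
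second case is excluded because $\mu-j$ is even. The third is excluded on $X_q$
because $\Delta$ is invariant under $\iota$, and on $X_+$ because $Z_\infty$
has even multiplicity in $\Delta$. So $W=0$.
\end{proof}

The curve of Proposition \ref{exist} is unique, since its self-intersection is
negative, and we denote it again by $C_j$. In this paper a {\em $(-1)$-curve}
is one of the curves
\begin{center}
\fbox{$C_j$\ \ ($j$ odd, $1\leq j\leq n$),\hspace{1cm} $R$\ \ (if $n<\infty$).}
\end{center}
Only $C_1$ is rational.

\section{Elementary Transformations}

The elliptic scrolls not considered so far are the one with invariant $e=-1$,
those with $e\geq1$, and the product $B\times\p^1$.

The scroll with $e=-1$ is the symmetric square $X'$ of $B$, ruled by the sum
map \cite{at}. Its sections of minimal self-intersection are the curves
$\sigma_s=\{s+t: t\in B\}$. They have the same class $\sigma$, with
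$\sigma^2=1$, and $\oc_{X'}(\sigma_s-\sigma_t)$ is the pull-back of
$\oc_B(s-t)$.

\begin{propo}\label{elementary}
The blow up of $X'$ at a point $p'=s+t$ is the surface $S$ of section 2, with
$N=\oc_B(s-t)$ if $s\neq t$, and with $X=X_+$ if $s=t$. The curves of class
$\alpha\sigma+\beta F$ with multiplicity at least $\mu$ at $p'$ correspond to
the class
\[
(\alpha+\beta-\mu,\ \alpha,\ \alpha-\mu).
\]
\end{propo}

\begin{proof}
Blow up $p'$, and contract the strict transform of the fiber through it to a
point $p$ of a ruled surface $X$. The self-intersection of a section drops by
$1$ if the section contains $p'$, and its image then avoids $p$. Otherwise it
increases by $1$. So $X$ has invariant $0$, its sections of self-intersection
$0$ are the images of $\sigma_s$ and $\sigma_t$, and $p$ does not lie on them.
If $s\neq t$, they are disjoint and their difference comes from $\oc_B(s-t)$.
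If $s=t$, there is only one of them, so $X=X_+$.

The exceptional curve over $p'$ is $C_1=(1,0,1)$. The pull-back of $\sigma$ is
orthogonal to $C_1$, has square $1$, and meets $F$ once. So it is $(1,1,1)$,
and the formula follows.
\end{proof}

If $\alpha-\mu<0$ we may replace it by $0$, since adding multiples of $E$ to a
pull-back from $X$ does not change $h^0$. So Lemma \ref{easy}(i) and Theorem
\ref{main} below give the dimension for every point of $X'$ and a general line
bundle in each class. Translation by $c\in B$ acts on $X'$, and twists a bundle
of class $\alpha\sigma+\beta F$ by $\pm(\alpha+2\beta)c$. Hence, if
$\alpha+2\beta\neq0$, the value for $n=\infty$ is also the one for any fixed
line bundle and a general point.

\begin{remark}
The other scrolls require only a count. The complement of a minimal section is
the total space of a line bundle $N$, which is trivial or of positive degree. A
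general point $p$ lies on the graph of a section of $N$, and we can take this
graph as the zero section $Z_0$. The sections of $\pi^*M\otimes\oc(bZ_0)$ are
the sums $\sum_{i=0}^b s_iy^i$, where $y$ is the fiber coordinate and
$s_i\in H^0(M\otimes N^{b-i})$. Such a sum has multiplicity at least $m$ at $p$
exactly when each $s_i$ vanishes to order at least $m-i$ at $\pi(p)$. So the
dimension of the space of these sections is
\[
\sum_{i=0}^b h^0\bigl(B,\ M\otimes N^{b-i}(-\max\{m-i,0\}\,\pi(p))\bigr).
\]
\end{remark}

\section{$(-1)$-Special Systems}

We return to the surface $S$. For a class $L$ and an integral curve $\Gamma$
put
\[
\chi(L|_\Gamma)=L\cdot\Gamma+1-p_a(\Gamma)=\chi(L)-\chi(L-\Gamma).
\]
The following definition extends that of \cite{cm} to curves of positive genus.

\begin{defi}
A class $L=(a,b,m)$, with $a\geq1$ and $m\geq0$, is {\em $(-1)$-special} if
$h^0(L)>0$ and $L\cdot\Gamma\leq p_a(\Gamma)-2$ for some $(-1)$-curve $\Gamma$.
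\end{defi}

\begin{propo}\label{easyhalf}
A $(-1)$-special class is special.
\end{propo}

\begin{proof}
We have $\chi(L|_\Gamma)<0$, and $h^2(L-\Gamma)=0$ by Lemma \ref{easy}(i).
Therefore $h^0(L)\geq h^0(L-\Gamma)\geq\chi(L-\Gamma)>\chi(L)$.
\end{proof}

It will turn out that for a given class only one of the curves $C_j$ matters.
Let $L=(a,b,m)$, with $a\geq1$ and $m\geq0$. The {\em index} of $L$ is the odd
integer $j=2g+1$ such that $(j-1)a\leq m<(j+1)a$. If $m<na$, then $j\leq n$.
We put
\begin{equation}\label{uwd}
u=m-(j-1)a,\quad w=(j+1)a-1-m,\quad \delta=g-1-L\cdot C_j .
\end{equation}
These are the numbers of the introduction. We have $u,w\geq0$, $u+w=2a-1$ and
$\delta=-\chi(L|_{C_j})$. Expressing $b$ in terms of $\delta$ we find
\begin{equation}\label{chi}
\chi(L)=\frac{uw}{2}-a\delta .
\end{equation}
From (\ref{numbers}) and (\ref{difference}) we obtain
\begin{equation}\label{neighbours}
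\chi(L|_{C_{j-2}})=2u+1-\delta,\qquad \chi(L|_{C_{j+2}})=2w+1-\delta,
\end{equation}
whenever these curves are defined.

\begin{lemma}\label{step}
Suppose that $m<na$ and $u,w\geq1$. Then $L-C_j=(a',b',m')$ satisfies
$a'\geq1$ and $0\leq m'<na'$. It has index $j$, and its invariants (\ref{uwd})
are $u-1$, $w-1$, $\delta-1$.
\end{lemma}

\begin{proof}
We have $a'=a-1$, which is positive since $2a-1=u+w\geq2$, and $m'=m-j$. Thus
$m'-(j-1)a'=u-1\geq0$ and $(j+1)a'-1-m'=w-1\geq0$. The value $\delta-1$ comes
from $C_j^2=-1$. Finally, if $j<n$ then $m'<(j+1)a'\leq na'$, and if $j=n$ then
$m'=m-n<na'$.
\end{proof}

\begin{example}
Let $n=\infty$, $g\geq1$, and
\[
L=(3,\ 6g^2+5g,\ 6g+2)=2C_{2g+1}+(1,\ 2g^2+g,\ 2g).
\]
Then $\chi(L)=0$, so the system is expected to be empty. The last summand has
$\chi=1$, so the system is not empty. Here $L\cdot C_{2g+1}=g-2$.

For $g=3$ we get $L=(3,69,20)\equiv\frac52C_7+\frac12C_5+3H$. We have
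$L\cdot C_7=1$, $L\cdot C_5=5$ and $L^2=14$. By Lemma \ref{horizontal}, every
other curve meets $H$ or $C_7$ positively. So this special class is ample.
\end{example}

\section{Restriction to $(-1)$-Curves}

A general line bundle of given degree on a curve has $h^0=0$ or $h^1=0$. On
$C_j$ we can only twist by the one-dimensional family $\pic^0(B)$, while the
genus is arbitrarily large. We show that this is enough. On the Atiyah surface
the statement is a form of a fact from soliton theory: a tau function does not
vanish identically along the first flow (compare \cite{sw,tv}).

\begin{propo}\label{twist}
Let $\Gamma$ be a $(-1)$-curve and let $\xi$ be any line bundle on $\Gamma$.
For a general $\alpha\in\pic^0(B)$,
\[
h^0(\Gamma,\xi\otimes\pi^*\alpha)=\max\{\chi(\xi),0\}.
\]
\end{propo}

\begin{proof}
The curve $R$ is elliptic and $\pic^0(B)\to\pic^0(R)$ is surjective, so this
case is clear. Let $\Gamma=C_j$. Since $\Gamma\cdot H=1$, the curve $\Gamma$
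meets $Z_\infty$ transversally at a single point $P$, which is smooth on
$\Gamma$. Write $\xi_\alpha=\xi\otimes\pi^*\alpha$. For $d\in\z$ let $f(d)$ be
the value of $h^0(\xi_\alpha(dP))$ for general $\alpha$. The differences
$f(d)-f(d-1)$ are equal to $0$ or $1$. Moreover $f(d)=0$ for $d\ll0$, and
$f(d)=\chi(\xi)+d$ for $d\gg0$. It is therefore enough to prove that
\begin{equation}\label{convex}
f(d)>f(d-1)\quad\Longrightarrow\quad f(d+1)>f(d),
\end{equation}
since this forces $f(d)=\max\{\chi(\xi)+d,0\}$ for every $d$.

\medskip
$\bullet\ X=X_q$. The curve $\Gamma$ meets $Z_0$ transversally at a smooth
point $Q\neq P$. The bundle $\oc_\Gamma(Q-P)$ is the pull-back of $N^{\pm1}$.
Let $\alpha$ be general and put $\eta=\xi_\alpha((d-1)P)$. Since
$\alpha\otimes N^{\pm1}$ is general too,
\[
h^0(\eta(P))=h^0(\eta(Q))=f(d),\qquad h^0(\eta(P+Q))=f(d+1).
\]
The subspaces $H^0(\eta(P))$ and $H^0(\eta(Q))$ of $H^0(\eta(P+Q))$ meet in
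$H^0(\eta)$. So $f(d+1)\geq2f(d)-f(d-1)$, which gives (\ref{convex}).

\medskip
$\bullet\ X=X_+$. For $s\in\co$ let $\alpha_s$ be the flat bundle on $B$ with
multipliers $(1,e^s)$. Every element of $\pic^0(B)$ is of this form. Let
$\tilde\Gamma=\Gamma\times_B\co$, with deck transformations $T_1$ and $T_\tau$.
A section of $\xi_{\alpha_s}(dP)$ is a section $\varphi$ of the pull-back of
$\xi(dP)$ to $\tilde\Gamma$ such that
\[
T_1^*\varphi=\varphi,\qquad T_\tau^*\varphi=e^s\varphi .
\]
The coordinate $y$ is a meromorphic function on $\tilde\Gamma$. It has simple
poles at the points over $P$ and no other poles. It satisfies $T_1^*y=y$ and
$T_\tau^*y=y+1$.

Choose $s_0$ such that $\alpha_{s_0}$ gives the general values $f(d-1)$, $f(d)$
and $f(d+1)$. If $f(d)>f(d-1)$, there is a section $\varphi_{s_0}$ of
$\xi_{\alpha_{s_0}}(dP)$ which does not vanish at $P$. The dimension of
$H^0(\xi_{\alpha_s}(dP))$ is constant near $s_0$. By Grauert's theorem,
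$\varphi_{s_0}$ extends to a holomorphic family of sections $\varphi_s$. Put
\[
\psi_s=\frac{\partial\varphi_s}{\partial s}-y\,\varphi_s .
\]
Then $T_1^*\psi_s=\psi_s$, and
\[
T_\tau^*\psi_s=e^s\Bigl(\varphi_s+\frac{\partial\varphi_s}{\partial s}\Bigr)
-(y+1)e^s\varphi_s=e^s\psi_s .
\]
So $\psi_{s_0}$ is a section of $\xi_{\alpha_{s_0}}((d+1)P)$. It is not a
section of $\xi_{\alpha_{s_0}}(dP)$, because the derivative is a regular section
of the pull-back of $\xi(dP)$, while $y\varphi_{s_0}$ has a pole over $P$. This
proves (\ref{convex}).
\end{proof}

\begin{coro}\label{remove}
Let $L$ be a class and let $\Gamma$ be a $(-1)$-curve.
\begin{itemize}
\item[(i)] If $\chi(L|_\Gamma)\leq0$, then $h^0(L)=h^0(L-\Gamma)$.
\item[(ii)] If $\chi(L|_\Gamma)=0$, then $h^i(L)=h^i(L-\Gamma)$ for all $i$.
\end{itemize}
\end{coro}

\begin{proof}
Take a general line bundle of class $L$. Its twist by $-\Gamma$ is general in
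the class $L-\Gamma$. By Proposition \ref{twist}, its restriction to $\Gamma$
has no sections in case (i), and no cohomology in case (ii). The restriction
sequence gives both statements.
\end{proof}

\section{The Main Theorem}

The dimension formula rests on a vanishing statement.

\begin{lemma}\label{vanishing}
Let $L=(a,b,m)$, with $a\geq1$ and $0\leq m<na$. If $\delta\leq0$, then
$h^1(L)=0$.
\end{lemma}

\begin{proof}
We use induction on $a$. Let $j$ be the index of $L$. Subtracting $H$ leaves
$a$, $m$, $j$ unchanged and increases $\delta$ by $1$. By Lemma
\ref{easy}(iii) we may therefore assume $\delta=0$. If $m=0$, this means
$b=-1$, and Lemma \ref{easy}(iv) applies. So let $m\geq1$.

Put $L'=L-C_j=(a-1,b',m')$, where $m'=m-j$. By Corollary \ref{remove}(ii) we
have $h^1(L)=h^1(L')$. If $a=1$, then $m'=u-1\in\{-1,0\}$, and $h^1(L')=0$ by
Lemma \ref{easy}(ii). For $a\geq2$ there are four cases. Note that $w=0$ and
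$m<na$ imply $j+1\leq n$.

\medskip
$\bullet\ u,w\geq1$. By Lemma \ref{step}, the induction hypothesis applies to
$L'$.

\medskip
$\bullet\ u=0$. Since $m\geq1$, we have $j\geq3$. Here $m'=(j-1)(a-1)-1$. So
$0\leq m'<n(a-1)$, and $L'$ has index $j-2$. By (\ref{neighbours}) and
(\ref{numbers}),
\[
\chi(L'|_{C_{j-2}})=\chi(L|_{C_{j-2}})-C_j\cdot C_{j-2}=0 .
\]
Thus the induction hypothesis applies to $L'$.

\medskip
$\bullet\ w=0$ and $j+2\leq n$. Here $m'=(j+1)(a-1)<n(a-1)$, and $L'$ has index
$j+2$. In the same way we get $\chi(L'|_{C_{j+2}})=0$, and the induction
hypothesis applies to $L'$.

\medskip
$\bullet\ w=0$ and $j+1=n$. Here $m'=n(a-1)$, so $\chi(L'|_R)=0$. By Corollary
\ref{remove}(ii) we may replace $L'$ by $L''=L'-R$. This class has multiplicity
$n(a-1)-1$ and index $j$. Moreover
\[
\chi(L''|_{C_j})=\chi(L|_{C_j})-C_j^2-R\cdot C_j=0+1-1=0 .
\]
Thus the induction hypothesis applies to $L''$.
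\end{proof}

\begin{teo}\label{main}
Let $L=(a,b,m)$, with $a\geq1$, $b\in\z$ and $m\geq0$.
\begin{itemize}
\item[(i)] Suppose that $m<na$, which is automatic if $n=\infty$. With
$u,w,\delta$ as in (\ref{uwd}),
\[
h^0(L)=\begin{cases}
a(b+1)-m(m+1)/2 & \text{if }\ \delta\leq0,\\
(u-\delta)(w-\delta)/2 & \text{if }\ 0\leq\delta\leq\min\{u,w\},\\
0 & \text{if }\ \delta\geq\min\{u,w\}.
\end{cases}
\]
In particular, $L$ is special if and only if $0<\delta<\min\{u,w\}$.
\item[(ii)] If $m\geq na$, then
\[
h^0(L)=h^0(a,\ b-n(m-na+1),\ na-1),
\]
and the right hand side is given by (i).
\item[(iii)] $L$ is special if and only if it is $(-1)$-special.
\end{itemize}
\end{teo}

\begin{proof}
(i) The first line follows from Lemma \ref{vanishing} and Lemma \ref{easy}(i).

Let $0\leq\delta\leq\min\{u,w\}$, and let $j$ be the index of $L$. For
$0\leq i<\delta$ we have $\chi((L-iC_j)|_{C_j})=i-\delta<0$. So Corollary
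\ref{remove}(i) gives $h^0(L)=h^0(L-\delta C_j)$. By Lemma \ref{step}, applied
$\delta$ times, the class $L-\delta C_j$ satisfies the hypotheses of Lemma
\ref{vanishing}, with invariants $u-\delta$, $w-\delta$, $0$. Formula
(\ref{chi}) now gives the second line.

Let $k=\delta-\min\{u,w\}\geq0$. The second line, applied to $L+kH$, gives
$h^0(L+kH)=0$. Since $H$ is effective, $h^0(L)=0$.

Finally, by (\ref{chi}) and $u+w=2a-1$, the value in the second line equals
$\chi(L)+\delta(\delta+1)/2$. This proves the last assertion of (i).

(ii) For $0\leq i\leq m-na$ we have $\chi((L-iR)|_R)=na-m+i\leq0$. So Corollary
\ref{remove}(i) allows us to subtract $(m-na+1)R$.

(iii) One implication is Proposition \ref{easyhalf}. For the other, suppose
that $h^0(L)>0$ and that $\chi(L|_\Gamma)\geq0$ for every $(-1)$-curve
$\Gamma$. We must show that $h^1(L)=0$. If $n$ is finite, the condition for $R$
says that $m\leq na$. If $m<na$, the condition for $C_j$ says that
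$\delta\leq0$, and Lemma \ref{vanishing} applies.

There remains the case $m=na$. By Corollary \ref{remove}(ii), $L$ has the same
cohomology as $L-R$, whose multiplicity is $na-1$. If $n$ is even, then $L-R$
has index $n-1$ and $w=0$, so it is not special by (i). If $n$ is odd, then
$L-R$ has index $n$. Since $R\cdot C_n=0$, it has $\delta\leq0$, and Lemma
\ref{vanishing} applies again.
\end{proof}

\begin{coro}
Let $X$ be the Atiyah surface, or $\p(\oc_B\oplus N)$ with $N$ of degree $0$
and not torsion. Let $\ms$ be any line bundle of class $F+bH$ or $2F+bH$, with
$b\geq0$. Then a general point of any multiplicity imposes the expected number
of conditions on $|\ms|$. In particular, the conjecture of \cite{za} holds.
\end{coro}

\begin{proof}
For $a\leq2$ we have $u+w\leq3$, so no integer $\delta$ satisfies
$0<\delta<\min\{u,w\}$. Now apply Theorem \ref{main}(i) and Lemma
\ref{general}.
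\end{proof}

The example of section 5 shows that the corollary does not extend to $a=3$.

\begin{thebibliography}{99}

\bibitem{at} M.~F. Atiyah, {\em Vector bundles over an elliptic curve}, Proc.
London Math. Soc. (3) {\bf 7} (1957).

\bibitem{cm} C.~Ciliberto and R.~Miranda, {\em Degenerations of planar linear
systems}, J. Reine Angew. Math. {\bf 501} (1998).

\bibitem{fg} L.~Fuentes Garc\'{\i}a, {\em Seshadri constants on ruled surfaces:
the rational and the elliptic cases}, Manuscripta Math. {\bf 119} (2006).

\bibitem{ha} R.~Hartshorne, {\em Algebraic Geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem{hi} A.~Hirschowitz, {\em Une conjecture pour la cohomologie des
diviseurs sur les surfaces rationnelles g\'en\'eriques}, J. Reine Angew. Math.
{\bf 397} (1989).

\bibitem{oai} OpenAI, {\em Nagata's conjecture for plane curves}, preprint,
September 2026.

\bibitem{ro} S.~Rollenske, {\em Transforming local positivity: from minimal
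valuations to irrational Seshadri constants}, arXiv:2611.18289.

\bibitem{sw} G.~Segal and G.~Wilson, {\em Loop groups and equations of KdV
type}, Publ. Math. IH\'ES {\bf 61} (1985).

\bibitem{te} J.~Tevelev, {\em On OpenAI's proof of the Nagata conjecture},
arXiv:2610.30050.

\bibitem{tv} A.~Treibich and J.-L. Verdier, {\em Solitons elliptiques}, in The
Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990.

\bibitem{za} A.~Zahariuc, {\em Elliptic surfaces and linear systems with fat
points}, Math. Z. {\bf 293} (2019).

\end{thebibliography}

\end{document}
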